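# Register Minimisation of String-to-Context Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A string-to-context transducer builds its output by adding words at both ends of what it has produced so far. Reynier and Villevalois characterised the functional ones that can be made sequential, by a Lipschitz property and by a twinning property, and placed the decision problem in coNP. The sequential ones are streaming string transducers with a single register.

We extend the characterisation to every number $k$ of registers, for streaming string transducers without concatenation, with or without copies and resets. It holds for every function realised by an arbitrary streaming string transducer, and it is decidable for these functions. For sequentiality, it holds for every function whose inverse preserves regularity. Given a string-to-context transducer, deciding whether $k$ registers suffice is PSpace-complete, and NL-complete for each fixed $k$. In particular, sequentiality is NL-complete.

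## 1 Introduction

A transducer that reads its input once and deterministically must store the pieces of output whose fate is still undecided. Streaming string transducers (SST) [AC10] keep these pieces in registers. The *register minimisation problem* asks how many registers a given function needs.

The problem is well understood when words can only be appended to registers. The case of one register is Choffrut's characterisation of sequential functions by a Lipschitz property and a twinning property [Cho77]. Following work on additive counters [AR13], it was extended to $k$ registers with copies in [DRT16] and without copies in [DJRV17]. Choffrut also proved that an arbitrary function is sequential if and only if it is Lipschitz and its inverse preserves regularity [Cho79]. Reutenauer and Schützenberger gave a similar description of rational functions [RS91].

Less is known when words can also be prepended. Reynier and Villevalois [RV19] (see also [Vil19]) treated one register. They proved the analogue of Choffrut's first theorem for functional *string-to-context transducers*, with a coNP decision procedure. They left open a lower bound, and register minimisation for SST without concatenation. To our knowledge both questions have remained open. The result of [BGMP16] concerns non-deterministic target machines, [BLR26] concerns appending machines, and [BP26] studies minimality in an algebraic sense.

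In this paper, we answer both questions and weaken the hypothesis of the characterisation.

- For every $k$, with or without copies and resets, we characterise the functions realised with $k$ registers and no concatenation (Theorem 11). The function may be given by any SST. For sequentiality it need not be given by a machine at all.
- For string-to-context transducers, the problem is PSpace-complete, and NL-complete for each fixed $k$ (Theorem 28).
- For arbitrary SST, the problem is decidable. So is definability by a string-to-context transducer (Theorem 30), a two-sided counterpart of one-way definability [FGRS13].

As in [DRT16], our target machines output at most one register. We do not solve register minimisation for target machines that concatenate registers.

The proof first builds a machine over the free group, whose states are the irreducible components of the set of reachable configurations. Automata on irreducible components come from the theory of weighted automata over fields [BS23, BLR24], and the encoding of words by matrices goes back to Guba [Gub86]. We then show that inverses can be removed without adding a register. Passing through the free group follows [DRT16], and the induction used in the absence of copies is inspired by [DJRV17]. The difficulty specific to contexts is that a loop may erase on one side while it writes on the other.

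The proofs of the four elementary lemmas of Section 2 are in the Appendix.

## 2 Models

**Words, contexts and the free group.** Let $A,B$ be finite alphabets. The *prefix distance* is $\mathrm{dist}_p(u,v)=|u|+|v|-2m$, where $m$ is the length of the longest common prefix of $u$ and $v$. The *factor distance* $\mathrm{dist}_f$ is defined in the same way with a longest common factor. A *context* is a pair $c=(s,t)$ of words over $B$. We write $c[x]=sxt$ and $|c|=|s|+|t|$.

We regard $B^*$ as a submonoid of the free group $F$ on $B$. For $g\in F$, let $|g|$ be its reduced length, $\|g\|$ its cyclically reduced length, and $\lambda(g)$ the sum of its exponents. A *group context* is a pair $\gamma=(g,h)\in F^2$, acting by $\gamma[x]=gxh$. We use the distance
$$d(x,y)=\min\{|g|+|h| : y=gxh\}.$$
Note that $d(x,\varepsilon)=|x|$.

**Lemma 1.** *Let $s,y,t\in B^*$ and $g,h\in F$, with $y\ne\varepsilon$, $|s|\ge|g|$ and $|t|\ge|h|$. If $gsyth\in B^*$, then $gs,th\in B^*$. Moreover, $d\le\mathrm{dist}_f\le 3d$ on $B^*$.*

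Thus $d$ and $\mathrm{dist}_f$ are interchangeable in all the properties defined below.

**Lemma 2.** *There is a morphism $\mu:F\to\mathrm{SL}_2(\mathbb Z)$ that sends letters to non-negative matrices and satisfies $|\mathrm{tr}\,\mu(g)|\ge4^{\|g\|}$. In particular, $\mu$ is injective.*

A *pumped word* is a map $x:\mathbb N^r\to B^*$ of the form $x(n)=s_0z_1^{n_{i_1}}s_1\cdots z_m^{n_{i_m}}s_m$.

**Lemma 3.** *Consider pumped words over $\mathbb N^r$.*

1. *If each of finitely many inequalities $d(x_j(n),y_j(n))>N_j$ has a solution $n$, then they have a common solution.*
2. *The distance $d(x(n),y(n))$ is bounded if and only if some group context $\gamma$ satisfies $y(n)=\gamma[x(n)]$ for all $n$.*

Two tuples $(t_i)$ and $(t'_i)$ over $F$ are *conjugate* if some $g$ satisfies $gt_ig^{-1}=t'_i$ for all $i$.

**Lemma 4.**

1. *Two conjugate tuples with entries of length at most $L$ are conjugate by an element of length at most $4L$.*
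2. *If $\|t_i\|\le N$ and $\|t_it_j\|\le N$ for all $i,j$, then $(t_i)$ is conjugate to a tuple with entries of length at most $2N$.*

**String-to-context and streaming string transducers.** A *string-to-context transducer* (S2C) is a finite automaton over $A$ whose initial arrows, transitions and final arrows carry contexts. A run starts from $\varepsilon$ and applies these contexts in order. An S2C is *functional* if it realises a partial function, and *sequential* if its automaton is deterministic. We assume that it is *trimmed*, that is, every state lies on an accepting run.

An *SST* is a complete deterministic automaton over $A$ with finitely many registers, each having an initial value in $B^*$. Each transition simultaneously assigns to every register a word over $B$ and the registers. Each final state outputs such a word. The SST is *copyless* if no register occurs twice in the right-hand sides of one transition, or twice in one output.

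**Definition 5.** A *type* is a set $\tau\subseteq\{\mathsf{copy},\mathsf{reset}\}$. A *$\tau$-machine* is an SST such that:

- every right-hand side and every output contains at most one occurrence of a register;
- if $\mathsf{reset}\notin\tau$, each of them contains exactly one;
- if $\mathsf{copy}\notin\tau$, the SST is copyless.

A *group $\tau$-machine* is defined in the same way, with constants and register values in $F$.

Without resets, the machines with one register are the sequential S2C. The $\varnothing$-machines with $k$ registers realise the functions that are unions of $k$ functions realised by sequential S2C. The $\{\mathsf{reset}\}$-machines with one register are all the copyless SST with one register.

A functional S2C is simulated by a $\{\mathsf{copy}\}$-machine, using the subset construction with one register per state. Conversely, a machine of any type is converted in logarithmic space into a functional S2C. Its states are the pairs (state, register), with one additional register that always holds $\varepsilon$.

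**Example 6.** The function that returns the last $\#$-free block of its input is realised with one register and resets. Now let each block $a^n$ be followed by a letter saying whether to keep or discard it. The concatenation of the kept blocks is realised with two registers and copies: one register includes the current block, and the other does not.

## 3 Lipschitz and Twinning Properties

A partial function $f$ has the *contextual Lipschitz property* if, for some $K$, we have $\mathrm{dist}_f(f(u),f(v))\le K\,\mathrm{dist}_p(u,v)$ on its domain. An S2C has the *contextual twinning property* if the outputs of any two runs that read the same word and then loop on the same word stay at uniformly bounded factor distance when the loops are iterated.

**Theorem 7** ([RV19]). *A functional S2C has a sequential equivalent if and only if its function has the contextual Lipschitz property, if and only if it has the contextual twinning property.*

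We do not use this theorem. We generalise both properties, in the spirit of [DRT16, DJRV17]. Put $\delta_\tau(w,w')=|w|+|w'|$ if $\mathsf{copy}\in\tau$, and $\delta_\tau=\mathrm{dist}_p$ otherwise.

**Definition 8.** A tuple $(u;w_0,\dots,w_k)$ with all $uw_i\in\mathrm{dom}(f)$ is *$K$-separated* if:

- $d(f(uw_i),f(uw_j))>K\,\delta_\tau(w_i,w_j)$ for all $i\ne j$;
- when $\mathsf{reset}\in\tau$, also $|f(uw_i)|>K(|w_i|+1)$ for all $i$.

The function $f$ satisfies $\mathrm{CLip}^\tau_k$ if, for some $K$, there is no $K$-separated tuple.

For $k=1$ and without resets, this is the contextual Lipschitz property.

A *pattern* in an S2C consists of $k+1$ runs from initial states, factorised as
$$\rho_i=\pi_{i,1}\ell_{i,1}\cdots\pi_{i,r}\ell_{i,r}\qquad(0\le i\le k),$$
where the $\ell_{i,t}$ are possibly empty loops. For $n\in\mathbb N^t$, let $x_i^t(n)$ be the word produced by $\pi_{i,1}\ell_{i,1}^{n_1}\cdots\pi_{i,t}\ell_{i,t}^{n_t}$. Two runs are *synchronised up to $t$* if their corresponding factors read the same words up to the $t$-th loop included. Runs $\rho_i,\rho_j$ *diverge at $t$* if they are synchronised up to $t$ and $d(x_i^t(n),x_j^t(n))$ is unbounded.

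**Definition 9.** A pattern is *$\tau$-divergent* if:

- (a) any two of its runs diverge at some $t$;
- (b) when $\mathsf{copy}\in\tau$, all runs are synchronised up to $r$;
- (c) when $\mathsf{reset}\in\tau$, there is $t_*$ such that all runs are synchronised up to $t_*$ and every $|x_i^{t_*}(n)|$ is unbounded.

An S2C satisfies $\mathrm{CTP}^\tau_k$ if it has no $\tau$-divergent pattern with $k+1$ runs.

The last definition adapts the conditions of [RS91].

**Definition 10.** A partial function $f$ is *continuous* if $f^{-1}(L)$ is regular for every regular $L$. Write $w\approx w'$ if the functions $u\mapsto f(uw)$ and $u\mapsto f(uw')$ have the same domain and are at bounded distance $d$ on it. We say that $f$ has *finite index* if $\approx$ has finitely many classes.

## 4 Main Result

**Theorem 11.** *Let $f$ be a partial function from $A^*$ to $B^*$, let $\tau$ be a type and let $k\ge1$. The following are equivalent:*

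1. *$f$ is realised by a $\tau$-machine with $k$ registers;*
2. *$f$ satisfies $\mathrm{CLip}^\tau_k$ and is realised by some SST;*
3. *$f$ satisfies $\mathrm{CLip}^\tau_k$, is continuous and has finite index.*

*If $f$ is realised by a functional S2C $\mathcal T$, they are also equivalent to:*

4. *$\mathcal T$ satisfies $\mathrm{CTP}^\tau_k$.*

*Moreover, $f$ is realised by a sequential S2C if and only if it is continuous and has the contextual Lipschitz property.*

*Proof.* The implication $1\Rightarrow3$ is Proposition 13, and $3\Rightarrow2$ follows from Proposition 27. Propositions 20, 24 and 25 give $2\Rightarrow1$. For an S2C, $2\Rightarrow4$ is Proposition 14, and $4\Rightarrow2$ follows from Lemma 18.

For the last assertion, let $f$ be continuous and contextually Lipschitz. Its domain is regular, so the sets $\{u:uw\in\mathrm{dom}(f)\}$ are finite in number. Two words $w,w'$ with the same set satisfy $w\approx w'$, by the Lipschitz property. Hence $f$ has finite index, and $1\Leftrightarrow3$ applies with $k=1$ and $\tau=\varnothing$. ∎

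**Example 12.** Finite index cannot be omitted for $k\ge2$. Let $f(a^n)=b^{2n}$ if $n$ is a factorial, and $f(a^n)=b^n$ otherwise. This function is continuous, since a regular language contains both or neither of $b^{m!}$ and $b^{2\cdot m!}$ for large $m$. It satisfies $\mathrm{CLip}^\tau_2$ for every $\tau$, since two out of any three inputs fall under the same case. But the words $a^i$ are pairwise inequivalent for $\approx$, so no machine of any type realises $f$.

**Proposition 13.** *A function realised by a $\tau$-machine with $k$ registers satisfies $\mathrm{CLip}^\tau_k$, is continuous and has finite index.*

*Proof.* Let $M$ bound the number of letters in a right-hand side or an output. When defined, $f(uw)$ has one of two forms. Either it is $c[x]$, where $x$ is the value of a register after $u$ and $|c|\le M(|w|+1)$. Or, only with resets, it is a word of length at most $M(|w|+1)$. The form and the register depend only on $w$ and on the state after $u$. This gives finite index. Continuity follows by tracking the images of the registers in a finite monoid.

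In a $3M$-separated tuple the $w_i$ are distinct, and the second form does not occur. So two outputs, say for $w_i$ and $w_j$, come from the same register after $u$. Without copies, they still come from one register after the longest common prefix of $uw_i$ and $uw_j$. In both cases their distance is at most $M(\delta+2)\le3M\delta$, where $\delta=\delta_\tau(w_i,w_j)\ge1$. This is a contradiction. ∎

**Proposition 14.** *If a functional S2C realises a function satisfying $\mathrm{CLip}^\tau_k$, then it satisfies $\mathrm{CTP}^\tau_k$.*

*Proof.* Consider a $\tau$-divergent pattern in which $\rho_i,\rho_j$ diverge at $t_{ij}$, and fix $K$. With copies we may take $t_{ij}=t_*=r$, since later loops can be iterated zero times. If $\tau=\varnothing$, put $t_*=0$.

Extend each $\rho_i$ to an accepting run, and iterate its $t$-th loop $n_t$ times. Write its input as $uw_i$, where $u$ is the common input up to loop $t_*$. Then $\delta_\tau(w_i,w_j)$, and the lengths of the contexts that $\rho_i,\rho_j$ apply after loop $t_{ij}$, are bounded in terms of the $n_t$ with $t>t_{ij}$. Likewise, $|w_i|$ depends only on the $n_t$ with $t>t_*$. So the tuple is $K$-separated as soon as finitely many requirements
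$$d\big(x(n_1,\dots,n_t),\,y(n_1,\dots,n_t)\big)>N(n_{t+1},\dots,n_r)$$
hold. Here $x,y$ are pumped words at unbounded distance, with $y=\varepsilon$ for the requirements on lengths. Call $t$ the level of the requirement.

We choose $n_r,\dots,n_1$ in this order. Suppose that $n_{t+1},\dots,n_r$ are fixed, and that each requirement of level greater than $t$ can still be met. Each requirement of level $t$ can be met too. By Lemma 3, one tuple $(n_1,\dots,n_t)$ meets all of these, and we keep its last coordinate. In the end all requirements hold. Since $K$ was arbitrary, $\mathrm{CLip}^\tau_k$ fails. ∎

## 5 Analysis of Loop Combinatorics

### 5.1 Loops That Erase

Consider a finite graph whose edges are labelled by group contexts, together with finitely many *sources* $(p,x)$, where $p$ is a vertex and $x$ is a word. The *value* of a path from a source is obtained by applying its labels to $x$ in order. We assume that every vertex is reachable from a source, and that all values lie in $B^*$. A path whose labels compose to $(g,h)$ has *left weight* $\lambda(g)$ and *right weight* $\lambda(h)$.

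A loop may have a negative weight. For instance, a loop labelled $((ab)^{-1},abab)$ can act forever on the values $(ab)^n$. It can however be relabelled $(\varepsilon,ab)$, and this is a general phenomenon.

We use two standard facts about $F$. The stabiliser of an infinite reduced word is cyclic. The centraliser of a non-trivial cyclic subgroup is the unique maximal cyclic subgroup containing it, and is its own normaliser.

**Lemma 15.** *The edges can be relabelled, without changing any value, so that every loop has non-negative left and right weights.*

*Proof.* Let $V_p$ be the set of values at $p$, and let $H_p$ be the subgroup generated by the $yx^{-1}$ with $x,y\in V_p$. A path from $p$ to $q$ labelled $(g,h)$ gives $gH_pg^{-1}\subseteq H_q$. A loop labelled $(g,h)$ satisfies $\lambda(g)+\lambda(h)\ge0$, since it can be iterated.

Suppose that a loop at $p$ has $\lambda(g)<0$, so that $h\ne\varepsilon$. Let $x\in V_p$. The reduced word of $g^n$ has at least $n$ negative letters, and they all cancel in the product $g^n\cdot xh^n$. So the reduced words of $g^{-n}$ and $xh^n$ share a prefix of length $n$. In the limit, $x\cdot h^\infty=(g^{-1})^\infty$ as infinite reduced words. This holds for every $x\in V_p$. Hence $H_p$ fixes $(g^{-1})^\infty$, and is cyclic. If instead $\lambda(h)<0$, the mirror argument shows that the $x^{-1}y$ generate a cyclic group. This group is conjugate to $H_p$, so $H_p$ is again cyclic.

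We now relabel the strongly connected component of such a vertex $p$. Its groups $H_q$ embed into one another, so they are all trivial or all infinite cyclic. Let $C_q$ be the centraliser of $H_q$. In both cases $C_q$ is its own normaliser, and the left label of any path from $q$ to $q'$ in the component conjugates $C_q$ onto $C_{q'}$.

For each $q$ in the component, let $\alpha_q$ be the left label of a fixed path from $p$ to $q$. Consider an edge of the component from $q$ to $q'$, labelled $(g,h)$. The element $t=\alpha_q\alpha_{q'}^{-1}g$ normalises $C_q$, so it lies in $C_q$. Therefore $t'=x^{-1}tx$ does not depend on $x\in V_q$, and
$$gxh=(\alpha_{q'}\alpha_q^{-1})\,x\,(t'h)\qquad\text{for all }x\in V_q .$$
Relabel the edge by $(\alpha_{q'}\alpha_q^{-1},t'h)$. Every loop of the component now has left label $\varepsilon$, and hence a non-negative right weight. We do this in every component that contains a loop with a negative weight. ∎

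**Lemma 16.** *Some sequential S2C, reading a source followed by a path from it, outputs the value of that path.*

*Proof.* Apply Lemma 15, and let $M$ bound $|g|$ and $|h|$ over all edge labels. Let $a(p)$ be $M$ minus the least left weight of a possibly empty path starting at $p$. This number is finite and at least $M$. Define $b(p)$ likewise with right weights. An edge from $p$ to $q$ labelled $(g,h)$ satisfies
$$a(p)+\lambda(g)\ge a(q),\qquad b(p)+\lambda(h)\ge b(q).$$

The S2C stores the current vertex $p$. As long as the value has length at most $a(p)+b(p)$, it stores the value in its state and produces nothing. From then on it keeps the value in the form $syt$, where $|s|=a(p)$ and $|t|=b(p)$. The words $s,t$ are in the state, and $y\ne\varepsilon$ is the word produced so far.

On an edge to $q$ labelled $(g,h)$, Lemma 1 shows that $gs$ and $th$ lie in $B^*$. Their lengths are at least $a(q)$ and $b(q)$. Write $gs=s's''$ and $th=t''t'$, with $|s'|=a(q)$ and $|t'|=b(q)$. The S2C applies the context $(s'',t'')$ and stores $s',t'$. Its final arrows add the stored words. ∎

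**Proposition 17.** *If a group $\tau$-machine with $k$ registers realises a function with values in $B^*$, then so does a $\tau$-machine with $k$ registers.*

*Proof.* Call a pair $(q,X)$ *useful* if the state $q$ is accessible and, for some word $w$, the output from $q$ on $w$ has the form $\gamma[X]$. Choose such a $w$ and $\gamma$ for each useful pair. Change the constants so that, in state $q$, register $X$ holds $\gamma$ applied to its former value. Useful registers then always hold words of $B^*$. If $X$ is the output register of $q$, we choose $w=\varepsilon$, so that the output is $X$ itself.

A useful register is either reset or computed from a useful register. The updates therefore define a labelled graph on the useful pairs, whose sources are the initial values and the resets. Every path from a source occurs in some computation, so its value lies in $B^*$.

The new machine runs the S2C of Lemma 16 on the history of each useful register. It keeps the state of that S2C in its own state, and the word produced in the register. In the updates of the other registers, all constants are erased. Every register is computed from the same register as before, so the type is unchanged. ∎

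### 5.2 A Small Pattern Property

Let $\mathcal T$ be a functional S2C realising $f$, and let $M$ bound the lengths of its contexts. We define a graph $G$ that follows $k+1$ runs.

A vertex is a tuple $(q_0,\dots,q_k,E)$, where the $q_i$ are states and $E$ is a set of pairs $\{i,j\}$. It is initial if all $q_i$ are initial and $E$ is *full*, that is, contains all pairs. Along an edge, each run takes a transition or idles. A pair stays in $E$ exactly when its two runs read the same letter or both idle. We write $|G|$ for the number of vertices.

The *tests* are the pairs $\{i,j\}$ and, with resets, the singletons $\{i\}$. If $\mathsf{copy}\notin\tau$, a pair is *active* at the vertices where it belongs to $E$. In all other cases, a test is active at the vertices where $E$ is full. An inactive test never becomes active again.

The *value* of the test $\{i,j\}$ on a path from an initial vertex is the pair of words produced by runs $i$ and $j$ at the last vertex where the test is active. For $\{i\}$, the second word is $\varepsilon$. Through $\mu$, values lie in the space $M_2(\mathbb Q)^2$, of dimension 8. Each edge acts on this space by an invertible linear map, which is the identity if the test is inactive at the target of the edge.

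A *witness* is a path from an initial vertex with $r$ loops inserted along it, such that iterating the loops makes the value of every test a pair of pumped words at unbounded distance.

Given a vertex $v$ and a vertex $p$ in its strongly connected component, let $\alpha_p$ and $\beta_p$ be the lexicographically least shortest paths from $v$ to $p$ and from $p$ to $v$. The *canonical loops* at $v$ are the loops $\alpha_p\beta_p$, and the loops $\alpha_pe\beta_q$ for the edges $e:p\to q$ of the component. A witness is *small* if its path has length less than $|G|$, its loops are canonical, and $r\le7(k+2)^2$.

**Lemma 18.** *If there is a witness, then $\mathcal T$ violates $\mathrm{CTP}^\tau_k$. If $f$ violates $\mathrm{CLip}^\tau_k$, then there is a small witness.*

*Proof.* Cut a witness after the last loop at which some test is active, and project it onto the $k+1$ runs. The value of a test differs by fixed contexts from its value after the last loop at which it is active. So the resulting pattern is $\tau$-divergent.

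Now take a $K$-separated tuple with $K\ge3M$. Accepting runs on the words $uw_i$, padded by idling, form a path of $G$. After the last vertex where $\{i,j\}$ is active, runs $i$ and $j$ read at most $\delta=\delta_\tau(w_i,w_j)$ letters in total. So the two words in the value of this test are at distance greater than $K\delta-M(\delta+2)\ge K-3M$. The same bound holds for singletons.

Every path is obtained from a simple path by inserting one loop at each vertex. As there are finitely many simple paths, one of them, $\pi$, arises for arbitrarily large $K$. So every test has unbounded distance on the set $\Pi$ of paths obtained from $\pi$ by inserting loops.

Fix a test. We walk along $\pi$ and maintain a subspace $U$, initially spanned by the initial value. At a vertex $v$, while some canonical loop $\ell$ at $v$ does not preserve $U$, we insert $\ell$ and replace $U$ by $\sum_{n\ge0}\ell^n(U)$. We then apply the next edge of $\pi$ to $U$. Each insertion increases the dimension, so there are at most 7 insertions. At all times, $U$ is the span of the values obtained by iterating the inserted loops.

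When we leave $v$, the space $U$ is preserved by the group generated by the maps of the canonical loops. Composing from left to right, this group contains
$$\alpha_pe\alpha_q^{-1}=(\alpha_pe\beta_q)(\alpha_q\beta_q)^{-1}.$$
Every loop at $v$ is a telescoping product of such maps, so it preserves $U$. The final space $U$ therefore contains the value of every path of $\Pi$.

Suppose that iterating the inserted loops kept the distance bounded. By Lemma 3, the values would satisfy one equation $\mu(y)=\mu(g)\mu(x)\mu(h)$. This equation is linear, so it would hold on $U$, and hence on $\Pi$. This is a contradiction.

Finally, insert the loops of all tests into $\pi$, keeping the order of the loops of each test. Since a loop may be iterated zero times, this gives a small witness. ∎

With Proposition 14, the properties $\mathrm{CLip}^\tau_k$ and $\mathrm{CTP}^\tau_k$ are thus both equivalent to the absence of a small witness.

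## 6 Determinisation

In Sections 6.1–6.3, the function $f$ is realised by an arbitrary SST $\mathcal S$. By Proposition 17, it suffices to construct group machines.

### 6.1 Machines with Copies

A *configuration* $\kappa$ of $\mathcal S$ is a state together with a valuation of the registers in $B^*$. Let $\kappa\cdot w$ be the configuration reached on $w$, and $f_\kappa(w)$ the corresponding output.

Call a set of configurations *closed* if, for each state, its valuations are the common zeros of a family of rational polynomials in the entries of the matrices $\mu(X)$, for the registers $X$. By Hilbert's basis theorem, this topology is Noetherian. A non-empty set is *irreducible* if any finitely many of its non-empty relatively open subsets have a common point. Every set is the union of its finitely many maximal irreducible subsets, called its *components*. The maps $\kappa\mapsto\kappa\cdot a$ are continuous, so they send irreducible sets to irreducible sets.

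The configurations of an irreducible set $Z$ share one state. Hence the functions $f_\kappa$, for $\kappa\in Z$, share one regular domain $W_Z$. For $w,w'\in W_Z$, put
$$w\sim_Zw'\iff\exists\gamma\ \forall\kappa\in Z,\ \ f_\kappa(w')=\gamma[f_\kappa(w)].$$
We call the equivalence classes the *classes of $Z$*. A word $w$ is *constant on $Z$* if $f_\kappa(w)$ does not depend on $\kappa\in Z$. The constant words, if there are any, form one class.

If $Z\cdot a\subseteq Z'$ with $Z'$ irreducible, then $W_{Z'}=a^{-1}W_Z$. Moreover,
$$w\sim_{Z'}w'\ \Rightarrow\ aw\sim_Zaw',\qquad w\text{ constant on }Z'\ \Rightarrow\ aw\text{ constant on }Z.\tag{1}$$

**Lemma 19.** *Let $Z$ be irreducible, $w,w'\in W_Z$ and $N\in\mathbb N$. The conditions $d(f_\kappa(w),f_\kappa(w'))>N$ and $|f_\kappa(w)|>N$ define open subsets of $Z$. The first is non-empty if $w\not\sim_Zw'$. The second is non-empty if $w$ is not constant.*

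*Proof.* Each condition is a finite conjunction of conditions $f_\kappa(w')\ne\gamma[f_\kappa(w)]$, respectively $f_\kappa(w)\ne x$. These are open, and they are non-empty under the stated hypotheses. ∎

Let $R$ be the set of reachable configurations. For each component $Z$ of $R$ and each letter $a$, choose a component $Z\circ a$ containing $Z\cdot a$. Choose also a component containing the initial configuration. This gives a finite deterministic automaton whose state always contains the current configuration of $\mathcal S$. For each class $C$, fix a word $w_C\in C$.

**Proposition 20.** *Let $\mathsf{copy}\in\tau$. If $f$ satisfies $\mathrm{CLip}^\tau_k$, then every component of $R$ has at most $k$ classes, not counting the constant class when $\mathsf{reset}\in\tau$. If this bound holds, then $f$ is realised by a $\tau$-machine with $k$ registers.*

*Proof.* Suppose that $w_0,\dots,w_k$ lie in distinct counted classes of $Z$, and fix $K$. By Lemma 19 and irreducibility, some $\kappa\in Z$ satisfies all the inequalities of Definition 8. If $u$ leads to $\kappa$, then $(u;w_0,\dots,w_k)$ is $K$-separated. This proves the first claim.

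For the second, the machine runs the automaton on components. In state $Z$ it holds $f_\kappa(w_C)$ for each counted class $C$, where $\kappa$ is the current configuration of $\mathcal S$. Spare registers are left unchanged. Let $C'$ be a counted class of $Z\circ a$, and let $C$ be the class of $aw_{C'}$ in $Z$. Then
$$f_{\kappa\cdot a}(w_{C'})=f_\kappa(aw_{C'})=\gamma[f_\kappa(w_C)]$$
for some $\gamma$ independent of $\kappa\in Z$. This is an update from the register of $C$, or a reset if $C$ is not counted. The output is obtained in the same way from the class of $\varepsilon$, when $\varepsilon\in W_Z$. ∎

### 6.2 Machines without Copies or Resets

Without copies, a class may need several registers, to prepare for later divergences. We first record when classes are regular.

**Lemma 21.** *Consider a finite family of pairs $(Z,L)$, where $Z$ is irreducible and $L\subseteq W_Z$ is regular and meets finitely many classes of $Z$. Suppose that, whenever $a^{-1}L\ne\varnothing$, the family contains a pair $(Z',a^{-1}L)$ with $Z\cdot a\subseteq Z'$. Then the intersection of each $L$ with each class of $Z$ is regular.*

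*Proof.* Associate with $w$ the table that records, for each pair, whether $w\in L$ and, if so, its class. There are finitely many tables. By (1), the table of $aw$ is determined by $a$ and the table of $w$. So a finite automaton computes the table from right to left. ∎

Two words $w,w'$ are *$K$-apart at $\kappa$* if $d(f_\kappa(w),f_\kappa(w'))>K\,\mathrm{dist}_p(w,w')$. For $Z$ irreducible and $\varnothing\ne L\subseteq W_Z$, let $\deg(Z,L)$ be the supremum of the integers $m$ with the following property: for every $K$, some $m$ words of $L$ are pairwise $K$-apart at some $\kappa\in Z$. It is at least 1.

**Lemma 22.** *Let $L_1,\dots,L_s$ be non-empty subsets of distinct classes of $Z$, and let $m_i\le\deg(Z,L_i)$ be positive integers. For every $K$, there are $\kappa\in Z$ and $m_i$ words in each $L_i$, all pairwise $K$-apart at $\kappa$. Moreover, $\kappa$ can be chosen so that those which are not constant satisfy $|f_\kappa(w)|>K(|w|+1)$.*

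*Proof.* For each $i$, choose $m_i$ words of $L_i$ that are pairwise $K$-apart somewhere in $Z$. With these words fixed, each required inequality defines a non-empty open subset of $Z$, by this choice or by Lemma 19. These subsets have a common point. ∎

A *plan* $\theta$ is a sequential S2C whose labels are group contexts. If it accepts $w$, we write $\theta(w)$ for the composition of the labels of its run. Let $C$ be a non-empty subset of one class of $Z$, and let $w_C\in C$. A *cover* of $(Z,C)$ is a family of plans whose languages have union $C$, such that
$$f_\kappa(w)=\theta(w)[f_\kappa(w_C)]$$
whenever $\kappa\in Z$ and a plan $\theta$ of the family accepts $w$. Changing $w_C$ only changes the initial labels.

**Lemma 23.** *If $C$ is regular and $m=\deg(Z,C)$ is finite, then $(Z,C)$ has a cover by $m$ plans.*

*Proof.* We use induction on $m$. For each non-empty left quotient $L$ of $C$, let
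$$R_L=\{\kappa\cdot v:\kappa\in Z,\ v^{-1}C=L\}.$$
Consider the finitely many pairs $(Y,L)$ where $Y$ is a component of $R_L$. As above, they form a deterministic automaton. Its initial state is a pair $(Y_0,C)$ with $Z\subseteq Y_0$. When $a^{-1}L\neq\varnothing$, the letter $a$ leads from $(Y,L)$ to a pair $(Y',a^{-1}L)$ with $Y\cdot a\subseteq Y'$.

Since $\mathrm{dist}_p(vw,vw')=\mathrm{dist}_p(w,w')$, we have $\deg(Y,L)\le m$. By Lemma 22, the classes of $Y$ cut $L$ into finitely many pieces whose degrees sum to at most $m$. By Lemma 21, the pieces are regular. Call $(Y,L)$ *splitting* if there are at least two pieces. Each piece then has degree less than $m$, so it has a cover by induction. These covers together form a list of at most $m$ plans.

We describe the $j$-th plan for $(Z,C)$ by its action on $f_\kappa(w_C)$. It follows the automaton of pairs. In a non-splitting pair $(Y,L)$, after reading $v$, it holds $f_{\kappa\cdot v}(w_L)$ for a fixed $w_L\in L$. It accepts there if $\varepsilon\in L$. On entering the first splitting pair, it switches to the $j$-th plan of the list of that pair, and it rejects if there is none.

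Each of these steps applies a group context independent of $\kappa$. Indeed, the value needed next is always the output for some word of the current language, and that language lies in a single class. At the start, this is the hypothesis on $(Z,C)$. Every word of $C$ either meets no splitting pair, or is accepted through a plan in the list of the first one it meets. ∎

**Proposition 24.** *If $f$ satisfies $\mathrm{CLip}^\varnothing_k$, then it is realised by a $\varnothing$-machine with $k$ registers.*

*Proof.* We may assume that $C=\mathrm{dom}(f)$ is non-empty. Let $Z$ consist of the initial configuration. Then $C$ is a single class, and $\deg(Z,C)\le k$. Run the plans given by Lemma 23 in parallel, each on its own register, starting from $f(w_C)$. ∎

### 6.3 Machines with Resets and without Copies

A register can now be released and used again. We allocate registers by a matching argument.

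**Proposition 25.** *If $f$ satisfies $\mathrm{CLip}^{\{\mathsf{reset}\}}_k$, then it is realised by a $\{\mathsf{reset}\}$-machine with $k$ registers.*

*Proof.* Let $Z$ be a component of $R$. By Lemma 22, the degrees of its non-constant classes sum to at most $k$. By Lemma 21, applied to the pairs $(Z,W_Z)$, the classes are regular. Fix a cover of each non-constant class $C$ by $\deg(Z,C)$ plans. The pairs $(C,\theta)$ with $\theta$ in the cover of $C$ are the *slots* of $Z$. There are at most $k$ of them.

The machine stores the current component $Z$, which contains the configuration $\kappa$ of $\mathcal S$, and at most $k$ *tokens*. A token is a state of one of the finitely many chosen plans, and it owns one register. It *accepts* the words that its plan accepts from that state. We maintain two invariants.

- **(I1)** If a token accepts $w$, then running it on $w$ from the value of its register yields $f_\kappa(w)$.
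- **(I2)** Every non-constant word of $W_Z$ is accepted by some token.

They determine the output, when $\varepsilon\in W_Z$: it is a constant, or it is provided by a token that accepts $\varepsilon$. To *fill* a slot $(C,\theta)$ is to start a token of $\theta$ on the value $f_\kappa(w_C)$. Initially, all slots are filled.

On a letter $a$, advance all tokens, drop those that have no transition, and move to $Z'=Z\circ a$. This preserves (I1). By (1), for each non-constant class $C$ of $Z'$, the set $aC$ lies in one class of $Z$. Call $C$ *new* if that class is constant, and *old* otherwise. The slots of new classes can be filled by resets. Every word of an old class is accepted by some token.

Say that a token is *adjacent* to all the slots of an old class $C$ if it accepts some word of $C$. By (I1), a fixed group context then turns its register into $f_{\kappa\cdot a}(w_C)$. So it can be used to fill any one of these slots. For a set $T$ of tokens, let $N(T)$ be the set of slots adjacent to one of them.

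Suppose that there are more tokens than slots of old classes. Choose an inclusion-minimal $T$ with $|T|>|N(T)|$, and drop one token of $T$. By minimality and Hall's marriage theorem, the remaining tokens of $T$ can be matched to distinct adjacent slots. As $|T|-1\ge|N(T)|$, the matching uses all of $N(T)$. Fill these slots accordingly. Every old class in which a token of $T$ accepted a word now has all its slots filled. So every word of an old class is still accepted, (I1) still holds, and there is one token fewer.

Repeat this until there are no more tokens than slots of old classes. Enough registers are then free to fill the slots of the new classes, which restores (I2). Reset the unused registers to $\varepsilon$. All choices depend only on the state of the machine and on $a$. Each register is either reset or computed from its own previous value, so the machine is copyless. ∎

### 6.4 Continuous Functions

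It remains to obtain an SST from the third condition of Theorem 11. The point is that a finite automaton can detect a small shift of a word.

**Lemma 26.** *For every $N$, there is a partition of $B^*$ into finitely many regular languages that separates any two distinct words at factor distance at most $N$.*

*Proof.* Classify a word $x$ by the following data:

- its length modulo $N+1$;
- its prefix and its suffix of length $\min(|x|,2N)$;
- for each $1\le p\le N$, whether there is a position $j>2N$ with $x[j]\ne x[j-p]$ and, if so, the residue modulo $N+1$ of the least one, denoted $j_p(x)$.

The classes are regular. Suppose that $x\ne y$ are in the same class, with $x=swt$, $y=s'wt'$ and $|sts't'|\le N$. They have the same length $n$, and the first position $i$ where they differ satisfies $2N<i\le n-2N$. By symmetry, assume that $p=|s'|-|s|\ge0$. Then $y[j]=x[j-p]$ for $N<j\le n-N$. Taking $j=i$ shows that $p\ge1$.

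We have $x[j]=y[j]=x[j-p]$ for $N<j<i$, whereas $x[i]\ne y[i]=x[i-p]$. So $j_p(x)=i$. For $2N<j\le i+p$, the pair $(y[j],y[j-p])$ equals $(x[j-p],x[j-2p])$, with $N<j-p\le i$. So $j_p(y)=i+p$. These two positions differ modulo $N+1$, a contradiction. ∎

**Proposition 27.** *A continuous function of finite index is realised by a $\{\mathsf{copy}\}$-machine.*

*Proof.* Let $f_1,f_2$ be continuous functions with the same domain, at factor distance at most $N$. Their domain is the union, over the contexts $c,c'$ with $|c|+|c'|\le N$, of the sets
$$D_{c,c'}=\{u:\exists y\in B^*,\ f_1(u)=c[y]\text{ and }f_2(u)=c'[y]\}.$$
On each of these sets, $f_2$ is obtained from $f_1$ by a fixed group context. We claim that they are regular. If $f_1(u)=c[y]$, then $\mathrm{dist}_f(c'[y],f_2(u))\le6N$ by Lemma 1. So $c'[y]=f_2(u)$ exactly when these two words lie in the same part $P$ of the partition of Lemma 26 for $6N$. Hence
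$$D_{c,c'}=\bigcup_P\Big(f_1^{-1}\big(\{c[y]:c'[y]\in P\}\big)\cap f_2^{-1}(P)\Big),$$
which is regular.

Now let $w_1=\varepsilon,w_2,\dots,w_m$ represent the classes of $\approx$. After reading $u$, register $X_i$ will hold $f(uw_i)$ whenever this is defined. For each $a$ and $i$, choose $j$ with $aw_i\approx w_j$. Apply the claim to the continuous functions $u\mapsto f(uw_j)$ and $u\mapsto f(uaw_i)$. One finite automaton recognises $\mathrm{dom}(f)$ and all the resulting sets. Its state after $u$ tells whether $f(uaw_i)$ is defined and, if so, provides a correct update $X_i:=\gamma[X_j]$. Otherwise $X_i$ is left unchanged. The output is $X_1$. We conclude by Proposition 17. ∎

## 7 Decision

### 7.1 String-to-Context Transducers

**Theorem 28.** *Fix a type $\tau$. Given an S2C and $k\ge1$ in unary, deciding whether there is an equivalent $\tau$-machine with $k$ registers is PSpace-complete. For each fixed $k$, it is NL-complete. In particular, sequentiality of S2C is NL-complete.*

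By the conversion of Section 2, the upper bounds also hold when the input is a machine of any type.

The algorithm guesses a small witness. It cannot store the path, so we need a criterion for unboundedness that survives reduction modulo a small integer.

Let $(x(n),y(n))$ be the value of a test on a path with $r$ inserted loops. Put $I=\{0,\dots,7\}^r$, and let $L$ bound $|x(n)|$ and $|y(n)|$ on $I$. If one of $x,y$ has no non-empty pumped factor, then their distance is bounded exactly when the other has none either. Otherwise, let $z$ be the first non-empty pumped factor of $x$, and let $s$ be the word before it. Define $z'$ and $s'$ likewise for $y$. A *candidate* is an element
$$g=s'\alpha'\alpha^{-1}s^{-1},$$
where $\alpha$ and $\alpha'$ are prefixes of $z^\omega$ and $z'^\omega$ of length at most $10L$.

**Lemma 29.** *The distance $d(x(n),y(n))$ is bounded if and only if some candidate $g$ satisfies*
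$$g\,x(n)\,x(0)^{-1}g^{-1}=y(n)\,y(0)^{-1}\qquad\text{for all }n\in I.\tag{2}$$

*Proof.* For $g\in F$, put $h=x(0)^{-1}g^{-1}y(0)$. Then (2) says that $y(n)=gx(n)h$ on $I$. This equation is linear in $(\mu(x(n)),\mu(y(n)))$, and that vector depends on each $n_t$ through the $n_t$-th power of a linear map in dimension 8. By the Cayley–Hamilton theorem, the equation holds on $I$ only if it holds on $\mathbb N^r$. By Lemma 3, boundedness is thus equivalent to (2) having a solution in $F$.

If it has one, Lemma 4 gives a solution with $|g|\le8L$. Letting all $n_t$ tend to infinity in $y(n)=gx(n)h$ gives $g\cdot sz^\omega=s'z'^\omega$. So $s'^{-1}gs$, of length at most $10L$, maps $z^\omega$ to $z'^\omega$. Its reduced word is therefore $\alpha'\alpha^{-1}$, where $\alpha$ is the prefix of $z^\omega$ that it cancels and $\alpha'$ is a prefix of $z'^\omega$. ∎

*Proof of Theorem 28.* **Upper bounds.** We work in non-deterministic space $k^{O(1)}\log|\mathcal T|$, where $|\mathcal T|$ is the size of the input S2C. This class is closed under complement [Imm88], and Savitch's theorem gives the PSpace bound. Within this space we can decide reachability and compute distances in $\mathcal T$ and in $G$. So we can trim $\mathcal T$, and regenerate any canonical loop, edge by edge, whenever it is needed.

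We first check functionality. For each pair of states, consider the span in $M_2(\mathbb Q)^2$ of the pairs of words produced by two runs that reach these states on a common input of length at most $j$. If $\mathcal T$ has $m$ states, these spaces all stabilise by $j=8m^2$. So if $\mathcal T$ is not functional, an input of at most this length has two different outputs. Their matrices differ modulo some integer with $O(\log|\mathcal T|)$ bits. Hence non-functionality is in NL.

For functional $\mathcal T$, Theorem 11, Proposition 14 and Lemma 18 show that $k$ registers fail to suffice exactly when there is a small witness. Compute a bound $L$ valid for all small witnesses, with $\log L=k^{O(1)}\log|\mathcal T|$. Guess a modulus $p$ with $O(\log(kL|B|))$ bits. Then guess the path, one edge at a time, and the names of the $r=O(k^2)$ canonical loops.

For each test, record modulo $p$ the matrices of the initial words, and of the left and right outputs of each loop and of each segment between loops. This makes $k^{O(1)}$ matrices. They determine $\mu(x(n))$, $\mu(y(n))$, $\mu(s)$ and $\mu(s')$ modulo $p$. The words $z$ and $z'$ are outputs of canonical loops, so they can be read again to compute the matrices of all candidates.

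Accept if every test passes one of two checks. Either exactly one of $x,y$ has a non-empty pumped factor. Or both have one, and every candidate violates (2) modulo $p$.

By Lemma 29, acceptance implies that we guessed a witness. Conversely, in a small witness, each candidate of each test violates (2), and this is shown by a non-zero integer with $O(L\log(|B|+1))$ bits. The product of all these integers has $(kL|B|)^{O(1)}$ bits. So some prime $p$ of the allowed size does not divide it, and the algorithm accepts with this modulus.

**Lower bounds.** Let $\mathcal A_0,\dots,\mathcal A_k$ be deterministic automata, and let $\#,a,0,\dots,k$ be new letters. Define
$$f(u\,\#\,a^n\,i)=b^{(i+1)n}\qquad\text{if }\mathcal A_i\text{ accepts }u.$$
An S2C for $f$ is computable in logarithmic space. If some $u$ is accepted by all the automata, then $(u\#a^n;0,\dots,k)$ is $K$-separated for large $n$, for every type. Otherwise, a $\varnothing$-machine with $k$ registers realises $f$: on reading $\#$, it assigns one empty register to each automaton that accepts. Emptiness of an intersection of deterministic automata is PSpace-complete [Koz77]. For fixed $k$ it is NL-hard, already when the automata are all equal. ∎

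### 7.2 Streaming String Transducers

We use the following published results.

- **(R1)** Equivalence of SST is decidable [FR17].
- **(R2)** One can decide whether an SST has linear output growth and, if so, compute an equivalent copyless SST [FR17, DFG20].
- **(R3)** The Zariski closure of the orbit of a rational vector under a finitely generated monoid of rational matrices is computable [HOPW18].
- **(R4)** One can decide whether a $\mathbb Q$-weighted automaton takes finitely many values [Jac77, MS77]; see [BR11, Chapter 9].

**Theorem 30.** *Given an SST, one can decide whether it is equivalent to an S2C. Given also $\tau$ and $k$, one can decide whether it is equivalent to a $\tau$-machine with $k$ registers. In both cases, an equivalent transducer can be computed when there is one.*

*Proof.* Functions realised by S2C have linear growth. By (R2), we may therefore assume that the given SST is copyless, duplicating registers if an output repeats one. By Theorem 11 and Proposition 20, its function is realised by an S2C exactly when every component of $R$ has finitely many classes.

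Encode a configuration $\kappa$ with state $q$ by the vector
$$v(\kappa)=e_q\otimes\bigotimes_X\big(1,\mu(\kappa(X))\big),$$
where $e_q$ is a basis vector and each other factor lies in $\mathbb Q^5$. Since the SST is copyless, each letter acts linearly on these vectors, and the entries of $\mu(f_\kappa(w))$ are linear forms in $v(\kappa\cdot w)$. The Zariski topology induces our topology on configurations.

By (R3), we compute the closure of $v(R)$, its irreducible components and their linear spans. For each corresponding component $Z$ of $R$, we enumerate reachable configurations until we have found $\kappa_0,\dots,\kappa_m\in Z$ whose vectors span $v(Z)$.

For $w\in W_Z$, put $t_i(w)=f_{\kappa_i}(w)f_{\kappa_0}(w)^{-1}$. By linearity, an equation $f_\kappa(w')=\gamma[f_\kappa(w)]$ holds on $Z$ as soon as it holds at the $\kappa_i$. So $w\sim_Zw'$ exactly when the tuples $(t_i(w))$ and $(t_i(w'))$ are conjugate. Traces are invariant under conjugation. By Lemmas 2 and 4, it follows that $Z$ has finitely many classes exactly when the functions
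$$w\mapsto\mathrm{tr}\,\mu(t_i(w)),\qquad w\mapsto\mathrm{tr}\,\mu(t_i(w)t_j(w))$$
all take finitely many values. These functions are polynomials in the entries of the matrices $\mu(f_{\kappa_i}(w))$. Extended by zero outside $W_Z$, they are thus computed by weighted automata that we can construct, and (R4) applies.

If the answer is negative, there is no equivalent machine of any type. If it is positive, we find an equivalent $\{\mathsf{copy}\}$-machine by enumeration, using (R1). We convert it into an S2C and apply Theorem 28. A $\tau$-machine with $k$ registers, when there is one, is again found by enumeration. ∎

## 8 Conclusion

We have characterised the functions computable with $k$ registers and no concatenation, for every $k$ and for each choice of copies and resets. The characterisation is decidable for all streaming string transducers, and we have determined its exact complexity for string-to-context transducers.

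We leave open the complexity of the problems of Theorem 30, and the number of states that a register-minimal machine may need. Theorem 30 decides whether a regular function is realised by a copyless SST with one register. For two or more registers, the problem remains open when the target machine may concatenate them, even if it does so only in its output.

## A Proofs of Section 2: Models

*Proof of Lemma 1.* The reduced word of $gs$ is empty or ends with the last letter of $s$. Symmetrically, that of $th$ is empty or begins with the first letter of $t$. So no further cancellation occurs in $(gs)\,y\,(th)$, which proves the first claim.

If $x=swt$ and $x'=s'wt'$, then $x'=(s's^{-1})\,x\,(t^{-1}t')$. Hence $d\le\mathrm{dist}_f$. Conversely, let $x'=gxh$ with $x,x'\in B^*$, and put $N=|g|+|h|$. If $|x|\le N$, then $|x|+|x'|\le3N$. Otherwise, write $x=syt$ with $|s|=|g|$ and $|t|=|h|$. By the first claim, $y$ is a common factor of $x$ and $x'$, and it leaves out at most $N+2N$ letters. ∎

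*Proof of Lemma 2.* Let
$$U=\begin{pmatrix}1&3\\0&1\end{pmatrix},\qquad V=\begin{pmatrix}1&0\\3&1\end{pmatrix},$$
and send the $i$-th letter of $B$ to $U^iVU^i$, for $1\le i\le|B|$. If $\|g\|=s\ge1$, then $\mu(g)$ is conjugate to a product $U^{a_1}V^{\pm1}\cdots U^{a_s}V^{\pm1}$ with all $a_j\ne0$.

A non-zero power of $V$ maps the cone $|x|\ge|y|$ of $\mathbb R^2$ into the cone $|y|\ge|x|$, and a non-zero power of $U$ maps the second cone into the first. Each of these steps at least doubles the maximum norm. So the product has spectral radius at least $4^s$. Its determinant is 1, so its eigenvalues are real and of the same sign. The bound on the trace follows. ∎

*Proof of Lemma 3.* For $z\in B^*$, the eigenvalues of $\mu(z)$ are positive reals. So the entries of $\mu(x(n))$ belong to the ring of finite sums of terms $P(n)\beta_1^{n_1}\cdots\beta_r^{n_r}$, with $P$ a real polynomial and all $\beta_i>0$.

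This ring of functions on $\mathbb N^r$ has no zero divisors. Indeed, in one variable a non-zero element has a dominant term, and hence finitely many zeros. Given two points at which two elements are respectively non-zero, we can therefore make the points agree, one coordinate at a time, while keeping both values non-zero.

Let $e_\gamma(n)$ be the sum of the squares of the entries of $\mu(y(n))-\mu(\gamma[x(n)])$. The product of the $e_\gamma$ over all $\gamma=(g,h)$ with $|g|+|h|\le N$ vanishes exactly where $d(x(n),y(n))\le N$. Both assertions follow from the absence of zero divisors. ∎

*Proof of Lemma 4.* We use the free action of $F$ on its Cayley tree. An element $t\ne\varepsilon$ translates a line, its axis, by $\|t\|$. It moves a vertex at distance $D$ from the axis by $\|t\|+2D$. Trivial entries of the tuples can be ignored.

(1) Let $g$ be a shortest conjugator, and suppose that $|g|>4L$. Each $t_i$ moves both $\varepsilon$ and $g^{-1}$ by at most $L$, so these two vertices are within $L/2$ of its axis. Hence the geodesic between them contains a segment of length greater than $3L$ that lies on all the axes. The commutator of $t_i$ and $t_j$, after inverting them suitably, then fixes a vertex of this segment. So the $t_i$ commute. It follows that $gt_1$ and $gt_1^{-1}$ are conjugators too. One of them is shorter than $g$, a contradiction.

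(2) If the axes of $t_i$ and $t_j$ are at distance $D>0$, then $\|t_it_j\|=\|t_i\|+\|t_j\|+2D$. So the $\lfloor N/2\rfloor$-neighbourhoods of the axes meet pairwise. Finitely many subtrees that meet pairwise have a common vertex $v$. Each $t_i$ moves $v$ by at most $2N$, that is, $|v^{-1}t_iv|\le2N$. ∎
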